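\documentclass{amsart}

\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Cl}{\mathcal{K}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\acls}{\operatorname{acl}^*}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Mr}{\operatorname{MR}}
\newcommand{\dd}{\operatorname{d}}

\begin{document}

\title{On black fields without codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, in every characteristic and for every $p\geq 2$,
there is a field of Morley rank $p$ with a predicate of rank $p-1$. The
collapse uses one explicit bound, linear in the number of coefficients of a
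variety, and needs neither codes nor pseudo-Morley sequences. Ranks are read
off from a strongly minimal set which generates the field additively.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Hrushovski's fusion \cite{Hr92}, a variant of his counterexample \cite{Hr93}
to Zil'ber's conjecture, shows that an algebraically closed field can carry
additional structure and remain strongly minimal. Poizat \cite{Po99} used the
method to raise the rank instead. He added to a field a predicate of
\emph{black} points and collapsed the result to rank $2$, assuming that the
generic model is $\omega$-saturated. Baldwin and Holland proved the saturation
\cite{BH00,BH01} and treated higher ranks \cite{BH03}. Baudisch,
Martin-Pizarro and Ziegler \cite{BMZ06} then gave a simplified account, which
is the simplest we know of. Black fields can also be viewed as fusions
\cite{Wa10}; Ziegler's fusion of structures of finite rank \cite{Zi08} is more
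general, but rests on the same machinery.

Fix a natural number $p\geq 2$ and an algebraically closed field $\K$ of
infinite transcendence degree and arbitrary characteristic $q$. Our aim is a
new proof of the main theorem of \cite{BMZ06}.

\begin{main}
There is a set $N\subset\K$ such that the Morley rank of $(\K,N)$ is $p$ and
the Morley rank of $N$ is $p-1$.
\end{main}

The proof in \cite{BMZ06} has two laborious parts, and we remove both. The
first is the construction of a family of \emph{codes}, subject to ten
conditions, and of \emph{pseudo-Morley sequences}, from which the parameter of
a code can be recovered. We observe that the predimension inequality already
does this work: if a variety of the relevant kind is given by $c$
coefficients, then any $2c+1$ disjoint black solutions determine it (see the
proof of Lemma \ref{L:count}). So we can treat all varieties at once, and
simply allow each of them $4pc$ disjoint solutions.

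The second part is to build a Fra\"\i ss\'e limit, to identify rich fields with
saturated ones by approximating extensions of positive predimension, and to
compute ranks with the help of theorems of Erimbetov and Lascar. We only ever
realize extensions of predimension $0$. One of these shows that every nonzero
element is a sum of $p$ elements of the set
\[D=\{y \mid y,y^2,\dotsc,y^{p-1}\text{ are black}\}.\]
Hence a back-and-forth argument only has to handle elements of $D$. It shows
that $D$ is strongly minimal, and the ranks follow.

The framework is inherited. The predimension is Poizat's. Bounding disjoint
realizations by a function $\mu$, and the dichotomy behind Lemma
\ref{L:realize}, are due to Hrushovski (see also \cite{BH00}). Our axioms have
the same shape as those of \cite{BMZ06}, and arguing directly from inductive
axioms is in the spirit of Holland \cite{Ho99}. That a generic element is a sum
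of $p$ black points of rank $1$ was shown in \cite{BH03}, and the use of powers
comes from \cite[Example 8.3]{BMZ06}. There it is a consequence of the rank
computation, whereas here it is the means.

No result on Hrushovski constructions is assumed. Besides elementary model
theory and algebraic geometry, we use two standard facts.
\begin{enumerate}[(F1)]
\item Algebraically closed fields eliminate quantifiers. In a definable family,
the dimension of a constructible set and the irreducibility of a Zariski closed
set are definable conditions on the parameters (see the appendix of
\cite{FLS17}).
\item If every element of a saturated structure is algebraic over a
$\emptyset$-definable strongly minimal set, then Morley rank is finite and
$\Mr(ab)=\Mr(a)+\Mr(b/a)$ for all finite tuples $a,b$
\cite[Section 6.4]{TZ12}.
\end{enumerate}

Section \ref{S:var} introduces good varieties and Section \ref{S:black} counts
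their black solutions. The bound is imposed in Section \ref{S:mu} and the
theory is given in Section \ref{S:axioms}. Section \ref{S:ranks} computes the
ranks.

\section{Varieties}\label{S:var}

All sets are small subsets of a large algebraically closed field $\Omega$ of
characteristic $q$, and $\acl$ is algebraic closure in the field sense. We
write $AB$ for $A\cup B$, and often identify a tuple with the set of its
coordinates. A \emph{variety} is an irreducible Zariski closed set
$V\subset\Omega^n$. If $V$ is defined over $\acl(A)$, a point $a\in V$ is
\emph{$A$-generic} if $\trdeg(a/A)=\dim V$. Then $V$ is the locus of $a$ over
$\acl(A)$, and all such points are conjugate over $\acl(A)$.

A system of $r\geq1$ polynomials of degree at most $t\geq 1$ in $n$ variables
has $r\binom{n+t}{n}$ coefficients, zeros included. The \emph{size} $c(V)$ is
the least number of coefficients of such a system with zero set $V$. Thus
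$n<c(V)$, and the varieties of size at most $c$ form finitely many definable
families.

For $s\subset\{1,\dotsc,n\}$ let $x_s=(x_i)_{i\in s}$. Let $V_s$ be the
projection of $V$ to these coordinates, and put
$V(e_s)=\{x\in V\mid x_s=e_s\}$.

\begin{definition}\label{D:good}
A variety $V\subset\Omega^n$ is \emph{good} if $n=p\dim V>0$, if $V$ lies in no
hyperplane $x_i=x_j$ with $i\neq j$, and if
\[p\dim V_s>|s|\qquad\text{for all }\emptyset\neq s\subsetneq\{1,\dotsc,n\}.\]
A point $e$ of a good variety $V$ is \emph{proper} if its coordinates are
distinct and
\[p\dim V(e_s)<n-|s|\qquad\text{for all }\emptyset\neq s\subsetneq\{1,\dotsc,n\}.\]
\end{definition}

By (F1), both notions are first-order in $e$ and the coefficients of $V$. Like
the size, they are invariant under permutations of the coordinates. If $a$ is
$A$-generic, then $\dim V_s=\trdeg(a_s/A)$ and $\dim V(a_s)=\dim V-\dim V_s$.
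So an $A$-generic point of a good variety is proper and, as $n\geq2$, has no
coordinate in $\acl(A)$.

\section{Counting black solutions}\label{S:black}

A \emph{colored set} is a set $M\subset\Omega$ with a subset $N(M)$ of
\emph{black} points; the other points are \emph{white}. Subsets carry the
induced coloring. A \emph{colored field} is a colored set which is an
algebraically closed subfield of $\Omega$. For $A\subset M$ and finite
$X\subset M$ put
\[\delta(X/A)=p\cdot\trdeg(X/A)-|N(X)\setminus A|,\qquad
\delta(X)=\delta(X/\emptyset).\]
Clearly $\delta(XY/A)=\delta(X/A)+\delta(Y/AX)$, and
$\delta(X/B)\leq\delta(X/A)$ whenever $X\cap B\subset A\subset B$. In
particular $\delta(X\cup Y)+\delta(X\cap Y)\leq\delta(X)+\delta(Y)$. We call
$A$ \emph{self-sufficient} in $M$, written $A\leq M$, if $\delta(X/A)\geq0$ for
all finite $X\subset M$. It suffices to test black sets $X$.

\begin{remark}\label{R:delta}
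The following are immediate.
\begin{enumerate}[(a)]
\item The relation $\leq$ is transitive: if $A\leq B\leq M$, then
$\delta(X/A)\geq\delta(X\cap B/A)+\delta(X/B)\geq0$.
\item If $A\leq M$ and $\delta(X/A)=0$, then $AX\leq M$.
\item If $A\leq M$ and $M$ is a colored field, then $\acl(A)\setminus A$ is
white and $\acl(A)\leq M$.
\item If $\emptyset\leq M$, every finite $X\subset M$ has a finite superset of
least $\delta$, and any such superset is self-sufficient.
\end{enumerate}
\end{remark}

A \emph{solution} of a good variety $V$ in $M$ is a proper point of $V$ whose
coordinates are black points of $M$. The next two lemmas compare solutions
with a self-sufficient set $A$, according to whether or not $V$ is defined over
$\acl(A)$.

\begin{lemma}[cf.\ {\cite[Lemma 4.5]{BMZ06}}]\label{L:generic}
Let $A\leq M$, let $V$ be good and defined over $\acl(A)$, and let $e$ be a
solution of $V$ in $M$ which is not contained in $A$. Then $e$ is disjoint from
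$A$, it is $A$-generic, and $\delta(e/A)=0$.
\end{lemma}

\begin{proof}
Let $s=\{i\mid e_i\in A\}$. If $s\neq\emptyset$, then
$\delta(e/A)\leq p\dim V(e_s)-(n-|s|)<0$, which is impossible. So
$s=\emptyset$ and $0\leq\delta(e/A)=p\cdot\trdeg(e/A)-n\leq p\dim V-n=0$.
\end{proof}

\begin{lemma}\label{L:count}
Let $\emptyset\leq M$ and $A\leq M$, and let $V$ be good and not defined over
$\acl(A)$. In any family of pairwise disjoint solutions of $V$ in $M$, at most
$2p\,c(V)$ members meet $A$.
\end{lemma}

\begin{proof}
Put $c=c(V)$ and $k=\dim V$, and let $V$ be defined by a tuple $b$ of $c$
coefficients.

Suppose first that $e^1,\dotsc,e^m$ are disjoint solutions contained in $A$.
Some automorphism $\sigma$ of $\Omega$ over $\acl(A)$ moves $V$. The $e^i$ lie
on $V\cap\sigma V$, which has dimension at most $k-1$ and is defined over the
$2c$ elements $b,\sigma b$. Hence
\[0\leq\delta(e^1\dotsm e^m)\leq p\bigl(2c+m(k-1)\bigr)-mpk=p(2c-m),\]
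and $m\leq 2c$.

Suppose now that $e^1,\dotsc,e^m$ are disjoint solutions which meet $A$ without
being contained in it. Since they are proper,
$p\cdot\trdeg(e^i/Ab)\leq|e^i\setminus A|-1$. Hence
\[0\leq\delta(e^1\dotsm e^m/A)\leq
pc+\sum_{i=1}^m\bigl(p\cdot\trdeg(e^i/Ab)-|e^i\setminus A|\bigr)\leq pc-m,\]
and $m\leq pc$. Finally, $2c+pc\leq 2pc$.
\end{proof}

\section{A linear $\mu$}\label{S:mu}

\begin{definition}
Put $\mu(V)=4p\,c(V)$. Let $\Cl$ be the class of colored sets $M$ such that
$\emptyset\leq M$ and no good variety $V$ has more than $\mu(V)$ pairwise
disjoint solutions in $M$.
\end{definition}

Here $V$ need not be defined over $M$. The class $\Cl$ is closed under subsets,
under unions of chains and under adding white points.

\begin{lemma}\label{L:finite}
If $M\in\Cl$ is a colored field, a good variety $V$ defined over $M$ has only
finitely many solutions in $M$.
\end{lemma}

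\begin{proof}
A maximal disjoint family of solutions is finite. Choose a finite $A\leq M$
containing it and parameters for $V$. Every solution meets $A$, so it is
contained in $A$ by Lemma \ref{L:generic}.
\end{proof}

Let $M$ be a colored field and $V\subset\Omega^n$ a good variety defined over
$M$. Take an $M$-generic point $a$ of $V$ and color its coordinates black. Up
to an automorphism of $\Omega$ over $M$, the colored set $Ma$ does not depend
on $a$; we denote it by $M[V]$. The tuple $a$ is a solution of $V$, and
\begin{equation}\label{E:minimal}
\delta(a/M)=0,\qquad\delta(a_s/M)>0\quad\text{for }
\emptyset\neq s\subsetneq\{1,\dotsc,n\}.
\end{equation}
Thus $M\leq M[V]$. If $M\in\Cl$, then $\emptyset\leq M[V]$, so $M[V]$ can leave
$\Cl$ only in the following way.

\begin{lemma}[cf.\ {\cite[Lemma 5.4]{BMZ06}}]\label{L:obstruct}
Let $M\in\Cl$ and $M[V]=Ma$ be as above. Suppose that a good variety $W$ has a
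family of more than $\mu(W)$ pairwise disjoint solutions in $Ma$.
\begin{enumerate}[\upshape(a)]
\item If $W$ is defined over $M$, then $W$ is obtained from $V$ by permuting
the coordinates, and $V$ has $\mu(V)$ disjoint solutions in $M$.
\item Otherwise, more than $2p\,c(W)$ members of the family are contained in
$a$. In particular $2p^2c(W)<n$.
\end{enumerate}
In both cases $c(W)\leq c(V)$.
\end{lemma}

\begin{proof}
(a) Since $M\in\Cl$, some member $e$ of the family is not contained in $M$. By
Lemma \ref{L:generic}, it is contained in $a$, it is $M$-generic in $W$, and
$\delta(e/M)=0$. By \eqref{E:minimal}, $e$ is a permutation of $a$. So $W$ is
the corresponding permutation of $V$, and all other members lie in $M$.

(b) By Lemma \ref{L:count}, at most $2p\,c(W)$ members meet $M$. The others are
contained in $a$, and each has at least $p$ coordinates. Recall that $n<c(V)$.
\end{proof}

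\section{Axioms and their models}\label{S:axioms}

We regard colored fields as structures in the ring language with a predicate
$N$, and write $\acls$ for algebraic closure in this language. Let $T$ say of a
structure $M$:
\begin{enumerate}
\item\label{A:acf} $M$ is an algebraically closed field of characteristic $q$.
\item\label{A:class} $M\in\Cl$.
\item\label{A:full} $M[V]\notin\Cl$ for every good variety $V$ defined over
$M$.
\end{enumerate}

\begin{lemma}\label{L:elementary}
These conditions are first-order. A finite self-sufficient subset of a model
remains self-sufficient in every elementary extension.
\end{lemma}

\begin{proof}
An inequality $\delta(X)<m$ is always implied by a quantifier-free formula true
of $X$: list the equations of $X$ over the prime field, and say that its
elements are distinct and which of them are black. So $\emptyset\leq M$ is
expressed by universal sentences. The second assertion follows too, as a finite
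$A$ is self-sufficient if and only if $\delta(X)\geq\delta(A)$ for all finite
$X\supset A$.

For $n<c$, (F1) gives a quantifier-free ring formula
$\psi_{n,c}(x^0,\dotsc,x^{4pc})$ saying in $\Omega$ that the $x^i$ are pairwise
disjoint proper points of one good variety in $\Omega^n$ of size at most $c$.
The rest of (\ref{A:class}) says that no $\psi_{n,c}$ has a black realization.

For (\ref{A:full}), let $V$ range over the good varieties given by $c$
coefficients from $M$. By Lemma \ref{L:obstruct}, $M[V]=Ma$ lies outside $\Cl$
if and only if one of the finitely many $\psi_{n',c'}$ with $c'\leq c$ has a
black realization in $Ma$. Each entry of such a realization is a coordinate of
$a$ or a black point of $M$. So this is a finite disjunction of statements
``$\chi(a,y)$ holds for some black tuple $y$ in $M$'', with $\chi$ a
quantifier-free ring formula. As $a$ is $M$-generic, $\chi(a,y)$ means that
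$\{x\in V\mid\chi(x,y)\}$ has dimension $\dim V$. By (F1), this is first-order
in $y$ and the coefficients of $V$.
\end{proof}

\begin{lemma}\label{L:exist}
Every countable colored field $M_0\in\Cl$ is self-sufficient in a model of $T$.
\end{lemma}

\begin{proof}
We build a chain $M_0\leq M_1\leq\dotsb$ of countable colored fields in $\Cl$.
At step $i$ we consider a good variety $V^i$ defined over $M_i$. If
$M_i[V^i]\in\Cl$, let $M_{i+1}$ be its algebraic closure, with the additional
points white. Otherwise let $M_{i+1}=M_i$. We arrange that every good variety
defined over $M=\bigcup_i M_i$ is considered infinitely often.

Then $M_0\leq M\in\Cl$. Suppose that $M[V]\in\Cl$. Whenever $V$ is considered,
the subset $M_i[V]$ of $M[V]$ lies in $\Cl$, so $V$ receives a solution
disjoint from $M_i$. This gives infinitely many disjoint solutions in $M$, a
contradiction.
\end{proof}

The next lemma is all that we need of amalgamation.

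\begin{lemma}\label{L:realize}
Let $M\models T$, let $A\leq M$ be an algebraically closed subfield, and let
$V$ be a good variety defined over $A$ with $A[V]\in\Cl$. Then $V$ has a
solution in $M$ which is not contained in $A$.
\end{lemma}

\begin{proof}
Write $M[V]=Ma$. Then $a$ is algebraically independent from $M$ over $A$, and
$Aa=A[V]$. Since $A\leq Ma$ and $\delta(a/A)=0$, we have $Aa\leq Ma$. By Axiom
(\ref{A:full}), some good $W$ has more than $\mu(W)$ disjoint solutions in
$Ma$. This $W$ is defined over $\acl(Aa)$: in case (a) of Lemma
\ref{L:obstruct} because it is a permutation of $V$, and in case (b) by Lemma
\ref{L:count} applied to $Aa\leq Ma$.

Since $Aa\in\Cl$, one of these solutions, say $e$, is not contained in $Aa$. By
Lemma \ref{L:generic}, $e$ lies in $M\setminus A$ and is $Aa$-generic in $W$.
By independence, $\trdeg(e/A)=\trdeg(e/Aa)=\dim W$. So $W$ is the locus of $e$
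over $A$, and is defined over $A$. We are therefore in case (a), and a
permutation of $e$ is the required solution.
\end{proof}

A \emph{strong map} between two models of $T$ is a color-preserving bijection
between finite self-sufficient subsets which extends to an automorphism of
$\Omega$.

\begin{lemma}\label{L:zero}
Let $f\colon A\to A'$ be a strong map between models $M$ and $M'$, and let
$X\subset M$ be finite with $\delta(X/A)=0$. Then $X\subset\acls(A)$, and $f$
extends to a strong map with domain $AX$.
\end{lemma}

\begin{proof}
We may assume $X\cap A=\emptyset$, and we use induction on $|X|$. Let $\sigma$
be an automorphism of $\Omega$ extending $f$. By Remark \ref{R:delta}(c), it
preserves the colors on $\acl(A)$. If $X$ is white, then $X\subset\acl(A)$ and
the restriction of $\sigma$ to $AX$ is strong.

Otherwise $0\leq\delta(N(X)/A)\leq\delta(X/A)=0$. Let $e$ enumerate a minimal
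non-empty subset of $N(X)$ with $\delta(e/A)=0$. By minimality, the locus $V$
of $e$ over $\acl(A)$ is good, and $e$ is a solution of $V$. The set of
solutions is definable over $\acl(A)$, so $e\subset\acls(A)$ by Lemma
\ref{L:finite}.

Now $\acl(A)[V]=\acl(A)e$ is a subset of $M$ and so lies in $\Cl$. Hence
$\acl(A')[\sigma V]\in\Cl$. By Lemmas \ref{L:realize} and \ref{L:generic},
$\sigma V$ has an $A'$-generic solution $e'$ in $M'$, and $\delta(e'/A')=0$.
Thus $e\mapsto e'$ extends $f$ to a strong map $Ae\to A'e'$. As
$\delta(X\setminus e/Ae)=0$, the induction hypothesis applies.
\end{proof}

\section{Sums and ranks}\label{S:ranks}

Write $\hat y=(y,y^2,\dotsc,y^{p-1})$, so that $D$ is the set of all $y$ for
which $\hat y$ is black.

\begin{lemma}\label{L:sum}
Every element $b\neq0$ of a model $M$ of $T$ is a sum of $p$ elements of $D$.
\end{lemma}

\begin{proof}
The set
\[V=\{(\hat y_1,\dotsc,\hat y_p)\mid y_1+\dotsb+y_p=b\}\]
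is a variety of dimension $p-1$ in $\Omega^n$, where $n=p(p-1)$. At an
$M$-generic point, any $p-1$ of the $y_i$ are algebraically independent over
$M$. So the coordinates are distinct (for $p=2$ use $b\neq0$). Let $s$ be a
non-empty proper set of coordinates, involving exactly $m$ of the $y_i$. If
$m<p$, then $p\dim V_s=pm>(p-1)m\geq|s|$. If $m=p$, then $p\dim V_s=n>|s|$.
Hence $V$ is good.

By Axiom (\ref{A:full}), Lemma \ref{L:obstruct} applies to $V$ and some $W$.
Case (b) is impossible because $n<2p^2$. So $V$ has a solution in $M$.
\end{proof}

From now on, models are uncountable, $\omega$-saturated and strongly
$\omega$-homogeneous. For finite $X\subset M$ put
\[\dd(X)=\min\{\delta(Y)\mid X\subset Y\subset M,\ Y\text{ finite}\}.\]
The sets $Y$ attaining the minimum are self-sufficient, and by submodularity
they are closed under intersections. The least of them, $\cl(X)$, is finite and
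invariant under the automorphisms fixing $X$, so it lies in $\acls(X)$. Each of
these $Y$ has $\delta(Y/\cl(X))=0$, so it lies in $\acls(X)$ as well, by Lemma
\ref{L:zero} for the identity map. Therefore
\begin{equation}\label{E:alg}
\dd(Xy)=\dd(X)\quad\Longrightarrow\quad y\in\acls(X).
\end{equation}

Let $A\leq M$ be finite, so that $\dd(A)=\delta(A)$, and let $y\in D$. There
are two possibilities.
\begin{enumerate}[(i)]
\item $\dd(Ay)=\dd(A)$. Then $y$ lies in a finite set $Y$ with
$\delta(Y/A)=0$.
\item $\dd(Ay)>\dd(A)$. Then $y$ is transcendental over $A$, so
$\delta(\hat y/A)=p-(p-1)=1$. Hence $\dd(Ay)=\dd(A)+1$ and $A\hat y\leq M$.
\end{enumerate}
By \eqref{E:alg}, every $y\in D\setminus\acls(A)$ satisfies (ii). There are
infinitely many such $y$, since $D$ is uncountable by Lemma \ref{L:sum}.

\begin{lemma}\label{L:bf}
Strong maps are elementary. In particular, $T$ is complete.
\end{lemma}

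\begin{proof}
We show that the strong maps between $M$ and $M'$ form a back-and-forth system.
By symmetry, it is enough to extend a strong map $f\colon A\to A'$ to a given
$b\in M$.

Suppose that $b\in D$. In case (i), use Lemma \ref{L:zero}. In case (ii),
choose $b'\in D(M')$ satisfying (ii) over $A'$, and send $\hat b$ to
$\hat{b}'$. For arbitrary $b$, Lemma \ref{L:sum} gives finitely many elements
of $D$ over which $b$ is algebraic in the field sense. Extend $f$ to them one
at a time. Then $b$ has predimension $0$ over the domain, and Lemma
\ref{L:zero} applies.

Completeness follows because the empty map is strong.
\end{proof}

\begin{theorem}\label{T:rank}
The set $D$ is strongly minimal, and $\Mr(X)=\dd(X)$ for every finite tuple
$X$.
\end{theorem}

\begin{proof}
Let $A=\cl(X)$; note that $\acls(A)=\acls(X)$. By Lemma \ref{L:bf}, all
$y\in D$ satisfying (ii) have the same type over $A$. They include the
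infinitely many elements of $D\setminus\acls(X)$. So $D$ is strongly minimal,
and (ii) holds exactly when $y\notin\acls(X)$. Since
$\dd(A)=\dd(X)\leq\dd(Xy)\leq\dd(Ay)$, this and \eqref{E:alg} give
\[\dd(Xy)-\dd(X)=\Mr(y/X)\qquad\text{for all }y\in D.\]

By Lemma \ref{L:sum}, (F2) applies. So the difference $\rho(X)=\Mr(X)-\dd(X)$
does not change when an element of $D$ is added to $X$. Nor does it change when
an element of $\acl(X)$ is added, as this affects neither $\Mr$ nor $\dd$.
Choose a finite $Y\subset D$ with $X\subset\acl(Y)$. Then
$\rho(X)=\rho(XY)=\rho(Y)=\rho(\emptyset)=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $u,v$ be algebraically independent, and color $M_0=\acl(u,v)$ so that $v$
is its only black point. Then $M_0\in\Cl$, and both $\{u\}$ and $\{v\}$ are
self-sufficient in $M_0$. By Lemmas \ref{L:exist} and \ref{L:elementary}, they
are self-sufficient in a model $M$ of $T$, which we may take as saturated and
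homogeneous as we like. Theorem \ref{T:rank} gives $\Mr(u)=\delta(u)=p$ and
$\Mr(v)=\delta(v)=p-1$. It also gives $\Mr(b)\leq\delta(b)$ for every $b\in M$,
and $\delta(b)$ is at most $p$, and at most $p-1$ if $b$ is black. So $M$ has
Morley rank $p$ and $N(M)$ has Morley rank $p-1$.

By the L\"owenheim--Skolem theorem, the theory of $M$ has a model with the same
transcendence degree as $\K$. Its underlying field is isomorphic to $\K$, and
we let $N$ be the image of its set of black points.
\end{proof}

\end{document}
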